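\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{Computing the slice genus of loops on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the slice genus of any finite family of loops on a surface. The corresponding decision problem lies in NP, and its analogue for the Euler characteristic is NP-complete.
\end{abstract}
\maketitle

\section*{Introduction}

The slice genus of a loop on an oriented surface $\Sigma$ is the least genus of a singular surface that the loop bounds in some oriented 3-manifold $M$ with $\Sigma\subset\partial M$. Carter \cite{ca} found the first loops of positive slice genus. The subject was developed by Carter, Kamada and Saito \cite{cks} and by Turaev \cite{tu1}, and such loops are now also called virtual strings or flat virtual knots. In \cite{tu2}, Turaev extended the theory to knots in thickened surfaces. He observed that the slice genus of a knot is bounded below by that of its projection, and he raised the problem of computing slice genera. The usual approach combines algebraic lower bounds with a search through diagram moves, see \cite{bcg}, \cite{ru}. It leaves even the sliceness of some tabulated loops unsettled \cite{ch}.

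Our aim is to solve this problem for loops. We give an algorithm which decides whether a family of loops bounds a singular surface of prescribed topological type in some 3-manifold. Moreover, a positive answer always has a certificate that can be checked in polynomial time. This computes the slice genus of all flat knots and links and decides their cobordism. We also show that the problem of finding a bounding surface of large Euler characteristic is NP-complete. We do not obtain an algorithm for knots; see Section \ref{rem}.

It is useful to compare this with two known results. Agol, Hass and Thurston \cite{aht} showed that the genus problem for a knot in a given 3-manifold is NP-complete. For a loop in a given handlebody, the least genus is a commutator length in a free group, and was computed in \cite{gt}, \cite{cu}. In our problem the 3-manifold is not given, and the difficulty is to control it.

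We use geometrization. In a hyperbolic piece of $M$ a straightened surface has small area, and so it meets only a small portion of the thick part. This idea comes from the work of Cooper \cite{co} and of Agol and Liu \cite{al} on presentation length. We add two ingredients. First, the conformal structure at infinity can be prescribed, which makes the geometry near $\Sigma$ independent of $M$. Second, we are free to change $M$ by Dehn filling. This constrains the way in which a minimal surface can cross a torus, and it reduces the thin parts and the Seifert pieces to linear algebra.

The paper is organized as follows. The main theorems are stated in Section \ref{s1}, and the certificates are described in Section \ref{s2}. In Section \ref{s3} we cut a minimal surface along the torus decomposition of $M$. Hyperbolic pieces are treated in Section \ref{s4}, and Section \ref{s5} completes the construction of certificates. NP-hardness is proved in Section \ref{s6}. Section \ref{s7} contains remarks and questions.

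Surfaces and 3-manifolds are oriented, except for the bases of fibrations. The intersection number of homology classes $v,v'$ on a surface is written $v\cdot v'$.

\section{Surfaces bounded by loops}\label{s1}

\subsection{Definitions}\label{def}
A {\it family of loops} on a surface $\Sigma$ is a map $\gamma$ from a union of $r$ oriented circles to $\Sigma$. Let $F$ be a compact surface without closed components whose oriented boundary is this union of circles. We say that $\gamma$ {\it bounds} $F$ if $\gamma$ extends to a continuous map $F\to M$ for some 3-manifold $M$ with $\Sigma\subset\partial M$. The {\it slice genus} $sg(\gamma)$ is the least genus of such an $F$, where the genera of the components are added. We denote by $\chi(\gamma)$ the greatest Euler characteristic of such an $F$.

These notions are homotopy invariant, and they depend only on a compact neighborhood $U$ of $\gamma$ in $\Sigma$. Indeed, if $U$ lies in another surface $\Sigma'$, we can attach $\Sigma'\times[0,1]$ to $M$ along $U$. A generic family with $n$ double points can therefore be given by its Gauss diagram. Smoothing the double points produces disjoint simple closed curves, and these bound disks in a suitable $M$. Hence $\chi(\gamma)\geq -n$ and $sg(\gamma)\leq n+r$.

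\subsection{Main theorems}
The surface $F$ is specified by a partition of the $r$ circles and by the genera of the components. The {\it size} of the pair $(\gamma,F)$ is the sum of $n$, $r$ and the genus of $F$.

\begin{theor}\label{main}
The problem of deciding whether $\gamma$ bounds $F$ belongs to NP.
\end{theor}

The proof occupies Sections \ref{s2}--\ref{s5}.

\begin{corol}\label{cor}
The numbers $sg(\gamma)$ and $\chi(\gamma)$ are computable. The problems ``$sg(\gamma)\leq k$'' and ``$\chi(\gamma)\geq k$'' belong to NP. So does the problem of deciding whether two families of loops are cobordant.
\end{corol}

Indeed, by the estimates in Section \ref{def} we may guess $F$ as part of the certificate. Cobordism is the case in which $F$ is a union of annuli.

\begin{theor}\label{hard}
The problem of deciding whether $\chi(\gamma)\geq k$ is NP-complete.
\end{theor}

A quantity will be called {\it small} if its absolute value is bounded by a fixed polynomial in the size of $(\gamma,F)$. A bound is {\it uniform} if it is an absolute constant.

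\subsection{A choice of $\Sigma$}\label{sigma}
After adding tubes to $\Sigma$ and at most $2r$ double points to $\gamma$, we may assume that the image of $\gamma$ is connected and that $n\geq1$. Take a regular right-angled hyperbolic octagon for each double point. Glue these octagons along alternate sides to form a regular neighborhood of $\gamma$. This neighborhood has geodesic boundary, and from now on $\Sigma$ is its double.

Thus $\Sigma$ is a closed connected hyperbolic surface of genus $n+1$. Its fundamental group acts freely on one fixed regular tessellation of the hyperbolic plane, so its injectivity radius has a uniform positive lower bound. The second barycentric subdivision of the octagons triangulates $\Sigma$, and $\gamma$ is a family of edge loops of small total length.

\subsection{Minimal surfaces}
Let $F,F'$ have the same boundary. Write $F'\leq F$ if $F$ can be obtained from $F'$ by attaching tubes. This relation is easily checked from the partitions and the genera. If $\gamma$ bounds $F'$, then it bounds $F$, since $M$ may be taken connected and the tubes may be mapped to paths.

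Suppose that $\gamma$ bounds $F$. Among the surfaces $F'\leq F$ bounded by $\gamma$, choose one of least genus and, subject to this, with the most components. We call it {\it minimal}.

\begin{lemma}\label{taut}
Let $F$ be minimal.

(a) Compress $F$ along a non-empty system of disjoint simple closed curves, none of which bounds a disk in $F$, and delete the closed components. Then $\gamma$ does not bound the resulting surface.

(b) For any extension $f:F\to M$ of $\gamma$, a simple closed curve in $F$ whose image is null-homotopic bounds a disk in $F$.

(c) There is an extension $F\to M$ with $M$ compact, connected and irreducible and with $\partial M=\Sigma$.
\end{lemma}

\begin{proof}
(a) The resulting surface $F''$ satisfies $F''\leq F$. If $\gamma$ bounds it, then it has the same genus and the same number of components as $F$. Cut a component of $F$ along the curves. Exactly one of the pieces meets $\partial F$, and this piece carries all the genus. Its complement therefore consists of disks, contrary to the assumption on the curves.

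(b) This is a special case of (a).

(c) Replace $M$ by a compact connected neighborhood of $\Sigma\cup f(F)$, and fill the boundary components other than $\Sigma$ with handlebodies. Then $M=M_0\#M_1$, where $M_0$ is irreducible with boundary $\Sigma$ and $M_1$ is closed. Compose $f$ with the map $M\to M_0$ that collapses the summand $M_1$.
\end{proof}

\section{Blocks and certificates}\label{s2}

\subsection{Maps to tori}

\begin{lemma}\label{ext}
Let $R_1,\dots,R_k$ be compact connected surfaces whose boundaries are mapped to a torus $T$. Let $c_i\in H_1(T)$ be the class of $\partial R_i$.

(a) The map $\partial R_i\to T$ extends over $R_i$ if and only if $c_i=0$.

(b) There is a solid torus bounded by $T$ in which all these maps extend if and only if $c_i\cdot c_j=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Tori and solid tori are aspherical and have abelian fundamental groups. A map of $\partial R_i$ to either of them therefore extends if and only if its total homology class vanishes. In (b), this means that all the $c_i$ are multiples of the meridian, and any primitive class can be chosen as the meridian.
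\end{proof}

\subsection{Blocks}\label{blocks}
A {\it block} consists of a compact 3-manifold $N$, a compact surface $W$ and a map $W\to N$ that carries $\partial W$ into certain components of $\partial N$, called {\it ports}. Each port is a torus or is identified with $\Sigma$. We use three kinds of blocks, each described by finite data.

{\it Simplicial blocks.} Here $N$ and $W$ are triangulated and the map is simplicial. An identification of a port with $\Sigma$ is given by a simplicial map $h$ of degree one from an iterated barycentric subdivision of $\Sigma$ to this port. The port must have the same genus as $\Sigma$, so that $h$ is homotopic to a homeomorphism. The circles mapped to this port must form the family $h\circ\gamma$.

{\it Abelian blocks.} Here $N$ is $T\times[0,1]$ or a solid torus. The data are the topological type of $W$ and, for each circle of $\partial W$, its port and its homology class. They must satisfy the relevant condition of Lemma \ref{ext}.

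{\it Fibered blocks.} Let $O$ be a compact surface with boundary, possibly non-orientable, cut into polygons by disjoint proper arcs. Let $E$ be the circle bundle over $O$ with oriented total space, and let $A\subset E$ be the union of the annuli over the arcs. Cutting $E$ along $A$ gives solid tori $V_k$. Let $\Gamma\subset W$ be a properly embedded 1-manifold. The components of $W$ cut along $\Gamma$ are called {\it regions}. The data consist of $O$, its arcs, $W$, $\Gamma$ and a simplicial map
$$(\partial W\cup\Gamma;\ \partial W,\ \Gamma)\to(\partial E\cup A;\ \partial E,\ A),$$
together with a lift of the boundary of each region $R$ to one of the tori $\partial V_k$.

Given an integer $x_e$ for each component $e$ of $\Gamma$, modify this map so that $e$ makes $x_e$ additional turns along the fiber. In a basis of $H_1(\partial V_k)$ formed by a section and the fiber, the class of $\partial R$ becomes $(a_R,b_R(x))$. Here $a_R$ is independent of $x=(x_e)$ and $b_R$ is an affine function. We require that the linear system
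\begin{equation}\label{lin}
a_R\,b_{R'}(x)=a_{R'}\,b_R(x)\qquad(R,R'\text{ assigned to the same }V_k)
\end{equation}
have an integer solution. By Lemma \ref{ext}(b), each $V_k$ can then be replaced by a solid torus with the same boundary in which the map extends over the regions. This produces a block with boundary $\partial E$.

\subsection{Certificates}
Two toral ports can be glued if we are given an orientation-reversing isomorphism of their first homology groups and a bijection of their circles, such that corresponding circles have opposite classes. Homologous loops on a torus are homotopic, so the surfaces and the maps glue as well.

A {\it certificate} for $(\gamma,F)$ is a finite list of blocks of the three kinds, with gluing data for some pairs of toral ports, subject to three conditions:
\begin{itemize}
\item exactly one port is identified with $\Sigma$;
\item every toral port containing a circle is glued;
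\item the glued surface $F'$ has no closed components and satisfies $F'\leq F$.
\end{itemize}

\begin{lemma}\label{sound}
A certificate can be checked in polynomial time. If $(\gamma,F)$ has a certificate, then $\gamma$ bounds $F$.
\end{lemma}

\begin{proof}
The check consists of recognizing triangulated surfaces and 3-manifolds, computing homology, and solving linear systems over $\ZZ$. The last two tasks take polynomial time by \cite{kb}. Gluing the blocks shows that $\gamma$ bounds $F'$, and hence $F$.
\end{proof}

To prove Theorem \ref{main}, it remains to construct a certificate of small length when $\gamma$ bounds $F$. We may assume that $F$ is minimal, and we fix $M$ as in Lemma \ref{taut}(c).

\section{Cutting along tori}\label{s3}

\subsection{The torus decomposition}
Let $\TT\subset M$ be a minimal union of disjoint incompressible tori that cuts $M$ into atoroidal and Seifert fibered pieces, see \cite[Theorem 1.9]{ha}. There are three types of pieces:
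\begin{itemize}
\item[(H)] pieces that are not Seifert fibered, including the one containing $\Sigma$;
\item[(S)] Seifert pieces whose base orbifold has negative Euler characteristic;
\item[(K)] twisted $I$-bundles over the Klein bottle.
\end{itemize}
Pieces of type H are hyperbolic by Thurston's theorem, see Section \ref{geom}. By minimality, fibers of Seifert fibrations on the two sides of a torus of $\TT$ are never parallel. Two pieces of type K are never adjacent, since $M$ is connected and has boundary.

Among all extensions $f:F\to M$ of $\gamma$ transverse to $\TT$, choose one for which $f^{-1}(\TT)$ has the fewest components. We call these components the {\it cutting curves}. For a piece $N$, let $W_N$ be the part of $F$, cut along these curves, that maps to $N$. The next lemma holds for every such $f$. In particular, it remains true after $f$ is changed inside a piece or the cutting curves are deformed in $\TT$.

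\begin{lemma}\label{min}
(a) Each cutting curve is essential in its torus and bounds no disk in $F$.

(b) No embedded arc in $W_N$ joining two distinct circles of $\partial W_N$ has image homotopic in $N$, with fixed ends, into a torus of $\partial N$.

(c) If a torus $T\subset\TT$ meets $f(F)$, then the classes of the cutting curves on $T$ span $H_1(T;\QQ)$.
\end{lemma}

\begin{proof}
(a) A cutting curve that is inessential in its torus bounds a disk in $F$ by Lemma \ref{taut}(b). Map this disk to the torus and push it off. This removes a cutting curve, which is impossible. The second claim follows from the incompressibility of $\TT$.

(b) Pushing a neighborhood of the arc across the torus replaces two cutting curves by their band sum.

(c) Otherwise all these classes are multiples of one primitive class $w$. Cut $M$ along $T$ and attach a solid torus with meridian $w$ to each side. The cutting curves on $T$ can now be capped by disks on both sides, which contradicts Lemma \ref{taut}(a).
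\end{proof}

By (a), every disk among the components of the surfaces $W_N$ is a component of $F$. Hence $\chi(W_N)$ is small. It also follows from (a) that a disk in $F$ with boundary in $W_N$ lies in $W_N$.

\subsection{Pieces of type S}\label{S}
Let $N$ be of type S with $W_N\neq\emptyset$. We denote by $\varphi$ the class of the fiber on any torus of $\partial N$. Cut the base $O$ of $N$ along disjoint proper arcs $\delta_1,\dots,\delta_m$ into polygons of two kinds: hexagons without cone points, having three sides among the $\delta_j$, and disks with one cone point, having one side among the $\delta_j$. Let $A_j$ be the annulus over $\delta_j$, and put $A=\cup_jA_j$.

Deform the circles of $\partial W_N$ so that those parallel to $\varphi$ miss $A$ and the others project monotonically to $\partial O$. Keeping this boundary map, choose $f$ on $W_N$ transverse to $A$ and such that $\Gamma=f^{-1}(A)$ has the fewest circles. As in Lemma \ref{min}(a), these circles are essential in $A$, and so they bound no disks in $W_N$.

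\begin{lemma}\label{seif}
The number $m$, the number of arcs in $\Gamma$ and the numbers $v\cdot\varphi$, where $v$ is the class of a circle of $\partial W_N$, are small. If a component of $W_N$ is an annulus, then its boundary circles are parallel to $\varphi$.
\end{lemma}

\begin{proof}
We first show that each arc of $f^{-1}(A_j)$ runs from one circle of $\partial A_j$ to the other. Suppose that both ends of such an arc map to the same circle. The oriented boundary of $W_N$ crosses $A_j$ in opposite directions at these two ends. By monotonicity, the ends lie on distinct circles of $\partial W_N$. But the image of the arc is homotopic into $\partial A_j$, contrary to Lemma \ref{min}(b).

Let $W$ be a component of $W_N$ containing $a$ arcs of $\Gamma$. Then
$$\chi(W)=\sum_R\chi(R)-a,$$
where $R$ runs over the regions into which $\Gamma$ cuts $W$. Only disks contribute positively to the sum. By the previous paragraph, the boundary of a disk region winds monotonically, up to homotopy, around the boundary of its polygon. Over a hexagon it therefore contains at least three arcs of $\Gamma$. Over a polygon with a cone point of order $\alpha$, its winding number is a non-zero multiple of $\alpha$, so it contains at least $\alpha$ arcs.

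Distribute the contribution $1$ of each disk equally among its arcs. No $\delta_j$ has a cone point of order $2$ on both sides, since $\chi(O)<0$. Thus each arc receives at most $1/2+1/3$, and
$$a\leq-6\chi(W).$$
A circle of $\partial W$ of class $v$ meets $\Gamma$ in at least $|v\cdot\varphi|$ points. This proves all the claims except the one about $m$.

By Lemma \ref{min}(c), some circle of $\partial W_N$ is not parallel to $\varphi$. It crosses every circle of $\partial A$ on its torus. The arcs issuing from these crossings lead to the opposite ends of the annuli, where we find further circles not parallel to $\varphi$. Since $\partial O\cup\bigcup_j\delta_j$ is connected, every $f^{-1}(A_j)$ contains an arc. Hence $m$ is small.
\end{proof}

\subsection{Pieces of type K}
Let $N$ be of type K with boundary $T$. Then $\pi_1(N)=\langle x,y\mid xyx^{-1}=y^{-1}\rangle$ and $\pi_1(T)=\langle x^2,y\rangle$. Conjugation by $x$ induces an involution $\rho$ of $H_1(T)$ with determinant $-1$. Its eigenvectors $x^2$ and $y$ are the fibers of the two Seifert fibrations of $N$.

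\begin{lemma}\label{klein}
Every component $W$ of $W_N$ has either one boundary circle, whose class satisfies $\rho v=-v$, or two boundary circles, whose classes satisfy $\rho v=-v'$.
\end{lemma}

\begin{proof}
If $\partial W$ is connected, then its class lies in the commutator subgroup $\langle y^2\rangle$, and the claim follows.

Suppose that $\partial W$ is disconnected. Loops in $W$, and arcs in $W$ with ends on $\partial W$, have a parity in $\pi_1(N)/\pi_1(T)=\ZZ/2\ZZ$. By Lemma \ref{min}(b), every embedded arc between distinct boundary circles is odd. The complement of such an arc carries all the genus of $W$, and the boundary circles are even. So if $W$ contained an odd loop, this complement would contain an odd simple closed curve. Its band sum with the arc would be an even embedded arc, which is impossible.

Hence $W$ lifts to the double covering $T\times[0,1]$ of $N$. Distinct circles of $\partial W$ lift to distinct ends. There are thus exactly two of them, and $\rho v+v'=0$.
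\end{proof}

\subsection{The number of cutting curves}

\begin{lemma}\label{count}
The number of cutting curves is small.
\end{lemma}

\begin{proof}
Cut $F$ along these curves. By counting Euler characteristics, the components that meet $\partial F$ or are not annuli have a small number of boundary circles in total. The remaining annuli form chains, and it suffices to bound the length of a chain.

None of these annuli lies in a piece of type H. Indeed, the two boundary lines of a lift of such an annulus would be invariant under one parabolic element. They would therefore lie on the same horosphere, contrary to Lemma \ref{min}(b).

Consecutive annuli cannot have types S, S, because by Lemma \ref{seif} their common circle would be parallel to both fibers. They cannot have types K, K. Three consecutive annuli cannot have types S, K, S, because by Lemmas \ref{seif} and \ref{klein} the fiber of the piece of type S would be an eigenvector of $\rho$. Thus a chain has at most three annuli.
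\end{proof}

\section{Hyperbolic pieces}\label{s4}

In this section $N$ is a piece of type H, and $W=W_N$ is non-empty.

\subsection{Uniform geometry}\label{geom}
We use the following three known results.

(i) The interior of $N$ carries a complete geometrically finite hyperbolic metric whose cusps correspond to the tori of $\partial N$. Denote this hyperbolic manifold by $X=\mathbb H^3/G$. If $\Sigma\subset\partial N$, then $X$ has one more end, and $G$ can be chosen so that the conformal boundary $\Omega/G$ is $\Sigma$ with the conformal structure of Section \ref{sigma}. These are Thurston's hyperbolization theorem for Haken manifolds and the Ahlfors--Bers deformation theorem, see \cite{ka}. The surface $\Sigma$ is allowed to be compressible.

(ii) Let $d$ be the distance from the convex core of $X$. On the set $\{1\leq d\leq3\}$, the function $d$ is of class $C^{1,1}$ with uniform bounds. Its gradient lines identify each level surface with $\Omega/G$, and this identification is uniformly bi-Lipschitz for the Thurston metric on $\Omega/G$, see \cite{em}, \cite{kp}. The Thurston metric is bi-Lipschitz to the Poincar\'e metric, with a constant depending only on a lower bound for the injectivity radius of $\Omega$, see \cite[Section 3]{bc}.

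(iii) A Riemannian 3-manifold with boundary has a triangulation that is bi-Lipschitz to a complex of regular unit simplices. The constant depends only on upper bounds for the absolute values of the sectional curvatures and of the principal curvatures of the boundary, and on lower bounds for the injectivity radii and the width of a collar of the boundary, see \cite{bo}. Consequently, these bounds also control the number of simplices at a vertex.

Suppose first that $\Sigma\subset\partial N$. By (ii) and Section \ref{sigma}, the set $\{1\leq d\leq3\}$ is uniformly bi-Lipschitz to $\Sigma\times[1,3]$. In particular, the injectivity radius of $X$ along $\{d=2\}$ has a uniform positive lower bound. Smoothing $d$ at a fixed small scale gives a smooth surface near $\{d=2\}$ that is transverse to the gradient lines and has uniformly bounded curvature. We identify this surface with $\Sigma$ along the gradient lines and discard the part of $X$ beyond it.

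In all cases, fix a sufficiently small absolute constant $\mu>0$. The components of the $\mu$-thin part of $X$ are then at distance at least $1$ from each other and from $\Sigma$. Let $V$ be the union of those components which are cusps or tubes of radius at least $1$, and let $Y$ be the closure of the complement. The core of a tube of radius less than $1$ has length bounded below in terms of $\mu$. Thus $Y$ satisfies the hypotheses of (iii) with uniform bounds, and we triangulate it accordingly. Truncating the cusps far out, we have
$$N=Y\cup V,$$
where $V$ consists of solid tori and of collars of the tori in $\partial N$. We have no bound on the number of simplices of $Y$.

\subsection{Replacement of a hyperbolic piece}

\begin{lemma}\label{hyp}
The block $W\to N$ can be replaced by a simplicial block of small size glued to a small number of abelian blocks, keeping $W$ and the classes of its boundary circles. If $v,v'$ are classes of cutting curves on one torus of $\partial N$, then $v\cdot v'$ is small.
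\end{lemma}

\begin{proof}
We first bound the area of the map. By Lemma \ref{count}, the surface $W$ has a triangulation with a small number of triangles in which the edges lying on $\gamma$ have uniformly bounded length. Place the cutting curves deep in the cusps and straighten the triangles. Each geodesic triangle has area at most $\pi$. The disk between an edge of $\gamma$ and its straightening has uniformly bounded area, and the corresponding disks for the cutting curves lie in the cusps. Thus the part of $W$ mapped to $Y$ has small area.

When $\Sigma\subset\partial N$, two more adjustments are needed. The straightened surface lies in the convex set $\{d\leq3\}$, and we push it back into $N$ along the gradient lines. This multiplies area by a uniform factor. Also, after a uniform number of barycentric subdivisions of $\Sigma$, its inclusion in $\partial Y$ has a simplicial approximation $h$. We deform $\gamma$ to $h\circ\gamma$ by a homotopy of small area.

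Next we apply the Federer--Fleming deformation \cite{ff}. Project each tetrahedron of $Y$ to its boundary from a suitably chosen interior point. This multiplies area by a uniform factor. In each triangle of $Y$ not contained in $V$, choose a regular value with at most the average number of preimages, and expand a neighborhood of this value over the whole triangle. We obtain a small number of disjoint disks in $W$, each mapped homeomorphically onto a triangle. The closure $W_1$ of their complement maps to $Y^{(1)}\cup V$, where $Y^{(1)}$ is the 1-skeleton. Apart from the cutting curves, $\partial W_1$ consists of edge loops of small total length.

Make the map on $W_1$ transverse to the midpoints of the edges not contained in $V$. The preimage of these midpoints consists of a small number of arcs and of some circles. Each circle is mapped to a point, so it bounds a disk in $W$ by Lemma \ref{taut}(b). Making the map constant on such disks and perturbing it, we eliminate all the circles.

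Thicken the arcs to bands that map onto edges. After a homotopy, each remaining component of $W_1$ maps to a vertex or to $V$. Let $W_V$ be the union of the components mapped to $V$, and let $W_Y$ be the closure of $W-W_V$. Then $W_Y\to Y$ is simplicial for a triangulation of $W_Y$ of small size. The circles of $W_Y\cap W_V$ are edge loops in $Y\cap V$ of small total length.

Let $U$ be a regular neighborhood in $Y$ of the image of $W_Y$, together with $\Sigma$ if $\Sigma\subset\partial N$. The number of simplices at a vertex of $Y$ is uniformly bounded, so $U$ has a triangulation of small size. Let $T$ be a torus of $Y\cap V$ that meets $U$. The components of $T-U$ have genus at most one and boundaries of small total length. We can therefore retriangulate them with a small number of triangles. Attach $T\times[0,1]$ to $U$ along $T\cap U$ for each such $T$, and extend $W_Y$ across these products by collars. This is the required simplicial block. The components of $V$ that meet the image of $W_V$ give the abelian blocks.

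Finally, let $v$ be the class of a cutting curve. By Lemma \ref{min}(b), the component of $W_V$ containing this curve contains no other cutting curve. Hence $-v$ is a sum of classes of edge loops of small total length in a torus of $Y\cap V$. The intersection number of two such sums is small.
\end{proof}

\section{Construction of certificates}\label{s5}

\subsection{Intersection numbers}
In a piece of type K we now use the fibration with fiber $\varphi=x^2$. Its base is a disk with two cone points, which we cut by one arc separating them. We define $A$ and $\Gamma$ as in Section \ref{S}.

\begin{lemma}\label{det}
Let $v,v'$ be classes of cutting curves on a torus $T\subset\TT$. Then $v\cdot v'$ is small. If $\varphi$ is the fiber of a Seifert piece adjacent to $T$, then $v\cdot\varphi$ is small.
\end{lemma}

\begin{proof}
If $T$ is adjacent to a piece of type H, the first claim is part of Lemma \ref{hyp}. Otherwise one side of $T$ has type S. Let $\varphi_1$ be its fiber. Let $\varphi_2$ be the fiber of the other side if that side has type S, and let $\varphi_2=\rho\varphi_1$ if it has type K. In both cases $\varphi_1\cdot\varphi_2\neq0$.

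The numbers $v\cdot\varphi_1$ and $v\cdot\varphi_2$ are small by Lemma \ref{seif}. For type K we use here the identity $v\cdot\rho\varphi_1=-\rho v\cdot\varphi_1$ and the fact that, by Lemma \ref{klein}, $\rho v$ is up to sign the class of a cutting curve. The first claim now follows from
$$(v\cdot v')(\varphi_1\cdot\varphi_2)=(v\cdot\varphi_1)(v'\cdot\varphi_2)-(v\cdot\varphi_2)(v'\cdot\varphi_1).$$

The second claim is already known for type S. For type K, Lemma \ref{min}(c) gives a cutting curve whose class $u$ satisfies $u+\rho u\neq0$. This vector is an integer multiple of $\varphi$. Hence $|v\cdot\varphi|\leq|v\cdot u|+|v\cdot\rho u|$, which is small by the first claim.
\end{proof}

\subsection{Replacement of a Seifert piece}

\begin{lemma}\label{fib}
Let $N$ be a piece of type S or K with $W_N\neq\emptyset$. Then $W_N\to N$ can be replaced by a fibered block with data of small size, keeping $W_N$ and the classes of its boundary circles.
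\end{lemma}

\begin{proof}
The number $m$ of annuli in $A$ and the number of arcs in $\Gamma$ are small by Lemmas \ref{seif} and \ref{det}. We next bound the number of circles in $\Gamma$. They bound no disks, so they fall into a small number of families of parallel curves in $W_N$. Orient the circles of one family coherently. Adjacent circles cobound an annulus that maps to one of the solid tori of $N$ cut along $A$. So all the circles of the family wind the same number of times along the fiber, up to sign.

If a family had more than $2m$ circles, two of them would be homotopic in the same annulus $A_j$. We could then map the annulus between them into $A_j$ and perturb it, reducing the number of circles. Hence $\Gamma$ has a small number of components.

On each torus of $\partial N$, take a cutting curve of class $u$ with $u\cdot\varphi\neq0$. Choose a section so that, in the basis formed by this section and the fiber, $u=(p,q)$ with $0\leq q<|p|$. By Lemma \ref{det}, all the cutting curves on this torus have small coordinates in this basis. Extend these sections over the arcs $\delta_j$. This identifies $\partial N\cup A$ with the complex $\partial E\cup A$ of Section \ref{blocks}, and $N$ is obtained from this complex by attaching solid tori.

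Up to homotopy, the restriction of $f$ to $\partial W_N\cup\Gamma$ differs from a simplicial map of small size only by the numbers of turns $x_e$ of the components of $\Gamma$. This restriction extends over the regions in $N$. By Lemma \ref{ext}(b), the vector $(x_e)$ solves \eqref{lin}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Discard the pieces of $M$ that miss $f(F)$. By Lemma \ref{count}, a small number of pieces remain. Replace them as in Lemmas \ref{hyp} and \ref{fib}, and glue the resulting blocks as in $M$ along the tori containing cutting curves. The surfaces glue to $F$.

On every port, the classes of the circles have coordinates with a small number of digits. For the abelian blocks we use the bases of the adjacent ports of the simplicial blocks. The other gluing matrices are determined by these coordinates, by Lemma \ref{min}(c), so their entries also have a small number of digits. We have obtained a certificate of small length. Together with Lemma \ref{sound}, this proves the theorem. \qed

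\section{NP-hardness}\label{s6}

\subsection{Commutator length}
Let $w=x_1\cdots x_m$ be a word in $a^{\pm1},b^{\pm1}$ with zero exponent sums. Place its letters in order on a circle. A {\it pairing} matches each letter with an inverse letter. Thicken the circle to an annulus and, on one side of it, attach an orientable band for each pair. The genus of the resulting surface is the {\it genus of the pairing}. The commutator length $\cl(w)$ is the least genus of a pairing \cite{gt}, \cite{cu}. Heuer \cite{he} proved that deciding whether $\cl(w)\leq g$ is NP-complete. We may assume that $0\leq g\leq m$.

\subsection{The loops associated with a word}
Let $U_a$ and $U_b$ be regular neighborhoods of two straight simple closed curves $\beta,\delta$ on a torus, with $\beta\cdot\delta=1$ and $\beta\cdot\delta=2$, respectively. In each of them mark a square across $\beta$, away from $\delta$. For the inverse letters, reverse the orientations of the surface and of both curves.

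Take an annulus with core $\gamma_0$, and plumb copies of $U_{x_1},\dots,U_{x_m}$ to it, in this order, along the marked squares. Denote the curves in the $i$-th copy by $\beta_i,\delta_i$. The plumbing is chosen so that $\beta_i\cdot\gamma_0=\pm1$ is the exponent of $x_i$. The number $e_i=\beta_i\cdot\delta_i\in\{\pm1,\pm2\}$ determines the letter $x_i$.

Put $L=6m+1$. Let $\gamma_w$ consist of $\gamma_0$, of $L$ parallel copies of each $\beta_i$ and of $2L$ parallel copies of each $\delta_i$. This family is constructed in polynomial time. Theorem \ref{hard} follows from Corollary \ref{cor} and the next lemma.

\begin{lemma}
We have $\chi(\gamma_w)\geq1-2g$ if and only if $\cl(w)\leq g$.
\end{lemma}

\begin{proof}
Suppose that $\cl(w)\leq g$. There is a connected surface $F_0$ of genus at most $g$ with boundary $\gamma_0$, in which disjoint arcs join the letters in inverse pairs. For each arc, take the product of the corresponding surface $U_a$ or $U_b$ with $[0,1]$. Attach it to $F_0\times[-1,1]$ by identifying the product of the marked square with a neighborhood of (the arc) $\times\,[-1,1]$. In the resulting manifold, $\gamma_0$ bounds $F_0$ and the other loops bound product annuli. Hence $\chi(\gamma_w)\geq1-2g$.

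Conversely, let $\gamma_w$ bound $F$ in $M$ with $\chi(F)\geq1-2g$. Let $F_0$ be the component containing $\gamma_0$. The intersection form vanishes on the kernel of $H_1(\Sigma)\to H_1(M)$, so
\begin{equation}\label{iso}
\partial P\cdot\partial Q=0\quad\text{for all components }P,Q\text{ of }F.
\end{equation}
Each $\beta_i$ and each $\delta_i$ has non-zero intersection number with $\partial F$. Hence no component other than $F_0$ is a disk, and $\chi(F_0)\geq1-2g$. Call a component {\it good} if it is an annulus other than $F_0$. A component $P$ with $\chi(P)<0$ has at most $-3\chi(P)$ boundary circles, and $F_0$ has at most $1-\chi(F_0)$ boundary circles besides $\gamma_0$. Thus, apart from $\gamma_0$, at most $6g<L$ loops lie outside the good annuli.

Fix $i$. Take a good annulus $P$ with boundary $\beta_i+u$, and let $Q$ be any good annulus with boundary $\delta_i+v$. By \eqref{iso},
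$$(\beta_i+u)\cdot(\delta_i+v)=0.$$
If $u=\delta_j$ for some $j$, this forces $v=\beta_j$. That is impossible, since more than $L$ copies of $\delta_i$ lie on good annuli and there are only $L$ copies of $\beta_j$. Hence $u=\beta_j$ for some $j$, and the equation forces $j\neq i$, $v=\delta_j$ and $e_j=-e_i$. The index $j$ is determined by $Q$, so it does not depend on $P$. We obtain a pairing of the letters of $w$. For each pair $\{i,j\}$, fix annuli $P$ and $Q$ with boundaries $\beta_i+\beta_j$ and $\delta_i+\delta_j$.

Put the surfaces in general position, and let $c_P$ be the 1-chain in $F_0$ along which $F_0$ meets $P$. Let $P'$ belong to another pair $\{i',j'\}$. The intersection of $P$ and $P'$ is a 1-cycle $z$. It is homologous in $M$ both to $p\beta_i$ and to $p'\beta_{i'}$ for some integers $p,p'$. Intersecting with $Q$ gives $pe_i=0$, so $z$ is null-homologous. Up to sign, the numbers $c_P\cdot c_{P'}$ and $z\cdot F_0$ both count the triple points of $F_0,P,P'$. Therefore
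\begin{equation}\label{zero}
c_P\cdot c_{P'}=0.
\end{equation}

By \eqref{iso}, applied to $P$ and $F_0$, the boundary of $F_0$ contains equally many copies of $\delta_i$ and $\delta_j$. Glue them in pairs, matching the endpoints of $c_P$. Do this for all the pairs $\{i,j\}$, and cap all copies of the curves $\beta_i$ in $\partial F_0$ by disks. We obtain a connected surface $F_1$ with boundary $\gamma_0$ and genus at most $g$.

In $F_1$, the chain $c_P$ has two endpoints, at the letters $x_i$ and $x_j$. Close it up by an arc of $\gamma_0$. By \eqref{zero}, the resulting cycles have the same intersection matrix as the cycles running over the bands of the pairing. The rank of this matrix is twice the genus of the pairing, and it is at most $2g$. Hence $\cl(w)\leq g$.
\end{proof}

\section{Remarks and open questions}\label{s7}

\subsection{Knots}\label{rem}
For knots $K_1,\dots,K_r$ on surfaces with projections $\underline K_1,\dots,\underline K_r$, one has
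$$sg(K_1,\dots,K_r)\geq sg(\underline K_1,\dots,\underline K_r),$$
see \cite{tu2}. Corollary \ref{cor} computes the right-hand side. Our method does not compute the left-hand side, because straightening does not preserve embeddedness in $M\times\mathbb R$. By a theorem of Boden and Nagel \cite{bn}, an algorithm for knots would in particular decide whether a classical knot is slice.

\subsection{Questions}
Is the problem ``$sg(\gamma)\leq k$'' NP-hard for a single loop? The reduction in Section \ref{s6} uses many loops and the Euler characteristic.

We have not estimated the absolute constants of Section \ref{geom}, and the search through certificates is not practical. Is there a combinatorial proof of Lemma \ref{hyp} with constants small enough for use on the tables of \cite{ch}?

\end{document}
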